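\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cW}{\mathcal{W}}

\begin{document}

\title[Almost purity and small Cohen-Macaulay modules]
{Almost purity and small Cohen-Macaulay modules with continuous coefficients}
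\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{13A35, 13C14, 13D22, 16E50}
\keywords{Almost purity theorem, small Cohen-Macaulay module, normalized length, continuous ring.}

\begin{abstract}
Hochster's conjecture on small Cohen-Macaulay modules was recently disproved. We show that it holds for every complete local ring, in every characteristic, once the residue field is enlarged to a von Neumann regular ring with a rank function. In residue characteristic $p>0$ one may always use von Neumann's continuous ring; the proof rests on the almost purity theorem. In equal characteristic zero that ring does not suffice.
\end{abstract}

\maketitle

\section{Introduction}

Shimomoto \cite{Shim} used the almost purity theorem to construct big Cohen-Macaulay algebras over finite extensions of a regular local ring that are \'etale after inverting $p$. Andr\'e \cite{An} removed the restriction on ramification, and Bhatt \cite{Bha} showed that the $p$-adically completed absolute integral closure is such an algebra. This article concerns the finite version of the problem, which is left open at the end of \cite{Shim}.

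\begin{conjecture}[Hochster \cite{Ho}]
\label{conjecture}
Every complete Noetherian local domain has a nonzero finitely generated maximal Cohen-Macaulay module.
\end{conjecture}

Counterexamples appeared in 2026 (see \cite{Chen}, \cite{OAI1} and Anghel's survey \cite{Ang}). The approximate substitute, the lim Cohen-Macaulay sequences of Bhatt, Hochster and Ma \cite{BHM}, also fails to exist in equal characteristic zero and in mixed characteristic, by work of Anghel and Chindea \cite{AC1}, \cite{AC2}. We ask how much finiteness survives.

Write a complete local domain $S$ as a module-finite extension of a power series ring $A=V[[X]]$, where $V$ is a field or a Cohen ring. A finite $S$-module is maximal Cohen-Macaulay exactly when it is free over $A$. So Conjecture \ref{conjecture} asks for an $A$-algebra map
$$
S \longrightarrow \Mat_r(V[[X]])
$$
with $r \ge 1$. We keep this statement, including the finiteness of $r$, and change only the constants $V$. A \textit{continuous coefficient ring} is a noncommutative analogue of a Cohen ring, whose residue ring is von Neumann regular and has a real-valued rank function (Definition \ref{coefficient}). The basic example is a ring $\cW(k)$ that lifts von Neumann's continuous ring $\cM(k)$, the completion of a tower of matrix algebras over $k$ in the rank metric.

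Two facts connect these rings with almost mathematics:
\begin{enumerate}
\item[$\bullet$]
Dualizing into $\cM(k)$ is exact, and it turns a module of finite normalized length into a finitely generated projective module of that dimension (see Proposition \ref{duality}).
\item[$\bullet$]
A module that has finite normalized colength and is Cohen-Macaulay up to normalized length zero has a finite projective dual over $\cW(k)[[X]]$. We prove this when the colength is an integer, and then the dual is free (see Proposition \ref{free}).
\end{enumerate}

Here is our result (see Theorems \ref{residuep} and \ref{general} and Corollary \ref{sharp}).

\begin{maintheorem}
Let $A=V[[X]]$ have residue field $k$, and let $A \subset S$ be a module-finite extension of commutative rings.
\begin{enumerate}
\item[$\mathrm{(i)}$]
There are a continuous coefficient ring $\cW$ over $V$, an integer $r \ge 1$ and an $A$-algebra map $S \to \Mat_r(\cW[[X]])$. If $S$ is local, every system of parameters of $S$ is a regular sequence on $\cW[[X]]^r$.
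\item[$\mathrm{(ii)}$]
If $k$ has characteristic $p>0$, the single ring $\cW=\cW(\overline{k})$ works for all $S$. If moreover $k$ is perfect and $S$ is a domain with residue field $k$, one can take $\cW=\cW(k)$ and $r=\operatorname{rank}_A S$.
\item[$\mathrm{(iii)}$]
There is a three-dimensional normal domain $S$ with $V=\mathbf{C}$ for which $\cW=\cM(\mathbf{C})$ works for no $r$.
\end{enumerate}
\end{maintheorem}

The theorem has a consequence for ordinary modules. Anghel and Chindea showed that their obstruction in equal characteristic zero is visible modulo a fixed power of the maximal ideal. This never happens in residue characteristic $p$, even for rings with no lim Cohen-Macaulay sequence (see Corollary \ref{finiteorder}).

\begin{corollary}
\label{introcor}
Let $k$ be perfect of characteristic $p>0$ and let $S$ be a domain with residue field $k$. For all $t \ge 1$ and $\varepsilon>0$ there is a nonzero finite $S$-module $N$, killed by $\fm_A^t$, such that
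$$
\ell_A(N) \ge (1-\varepsilon)\,\ell_A(A/\fm_A^t)\,\ell_A(N/\fm_A N).
$$
\end{corollary}

Comparing (i) with (iii), we also obtain a finitely presented complex algebra that maps to a regular ring with a rank function, but to no rank ultraproduct of complex matrix algebras in the sense of \cite{AP}.

Let us say what is borrowed. The perfectoid input is the almost purity theorem of Bhatt and Scholze \cite{BS}, through the length estimates of Cai, Lee, Ma, Schwede and Tucker \cite{CLMST}. The closest earlier work is the recent proof of Serre's positivity conjecture \cite{OAI2}, simplified by Ma \cite{Ma}. It uses these estimates in place of small Cohen-Macaulay modules, and the version in \cite{OAI2} organizes asymptotic complexes by means of a noncommutative derived ring. Proposition \ref{duality} is modelled on L\"uck's dimension theory \cite{Lu}. Our contribution is the passage from the estimates to an exact action on a finite free module over one explicit ring, together with the comparison with characteristic zero. We have not been able to make the coefficient ring Noetherian.

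\section{Notation and convention}

Coefficient rings may be noncommutative. Ring maps preserve $1$, and the base ring of an algebra acts centrally. The symbol $V$ denotes either a field $k$, or a complete discrete valuation ring of characteristic zero with maximal ideal $pV$ and residue field $k$. We write $X$ for a finite set of central variables, and put $A=V[[X]]$ with maximal ideal $\fm$ and dimension $d \ge 1$. The sequence $x_1,\ldots,x_d$ is $X$ if $V$ is a field, and $p,X$ otherwise.

A ring $U$ is \textit{von Neumann regular} if $a \in aUa$ for all $a \in U$. Then every $U$-module is flat. Finitely generated submodules of $U^m$ are direct summands, and they are closed under finite intersections. Kernels of matrices are finitely generated.

\begin{definition}
A \textit{rank function} on a ring $U$ assigns a real number $\rk(a) \ge 0$ to every matrix $a$ over $U$, so that $\rk(0)=0$, $\rk(1)=1$ and
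$$
\rk(ab) \le \min\{\rk(a),\rk(b)\},\qquad
\rk\begin{pmatrix} a & c \\ 0 & b \end{pmatrix}
\ge \rk\begin{pmatrix} a & 0 \\ 0 & b \end{pmatrix}=\rk(a)+\rk(b).
$$
A \textit{rank ring} is a von Neumann regular ring with a rank function such that $\rk(a)>0$ for all $a \ne 0$.
\end{definition}

On a rank ring, $\rk(a-b)$ is a metric. A finitely generated projective right module $eU^m$, where $e$ is an idempotent matrix, has the additive \textit{dimension} $\dim eU^m=\rk(e)$. The ring $\Mat_r(U)$ is a rank ring for the function $\rk/r$.

\begin{definition}
\label{coefficient}
A \textit{continuous coefficient ring} over $V$ is a $V$-algebra $\cW$ such that $\cW \otimes_V k$ is a rank ring. If $V$ is not a field, we also require $\cW$ to be $p$-torsion free and $p$-adically complete.
\end{definition}

The sequence $x_1,\ldots,x_d$ is regular on $\cW[[X]]$ with quotient $\cW \otimes_V k \ne 0$, and $\cW[[X]]$ is $\fm$-adically complete. Hence $N \mapsto N \otimes_A \cW[[X]]$ is exact on $A$-modules of finite length. If a local module-finite extension $S$ of $A$ acts on $\cW[[X]]^r$, then every system of parameters of $S$ is regular on it by (\cite{BH}; Corollary 8.5.3).

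\begin{remark}
The rank function is the finiteness condition. Without it one could let $\cW$ be the endomorphism ring of a completed free $V$-module of infinite rank, and (i) would only restate the existence of big Cohen-Macaulay modules. With it, $\cW[[X]]^r$ determines $r$, and lengths can be counted.
\end{remark}

Let $(U_\alpha)$ be a family of rank rings and fix an ultrafilter on the index set. The \textit{rank ultraproduct} is the quotient of $\prod U_\alpha$ by the ideal of families whose ranks tend to zero along the ultrafilter. It is a rank ring for the limit of the rank functions.

\section{Preliminaries for the proof of the main theorem}

We begin with the coefficient rings. For a field $k$, let $\cM(k)$ be the completion of
$$
E=\bigcup_{n} \Mat_{p^n}(k)
$$
in the metric given by the usual rank divided by the size. The transition maps are block diagonal. Here $p$ is the characteristic of $k$ if this is positive, and $p=2$ otherwise. We use the following classical theorem (see \cite{vN} and \cite{Go}; Chapters 9 and 19).

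\begin{theorem}
\label{vonNeumann}
The ring $\cM=\cM(k)$ is a rank ring and is left and right self-injective. If $Z,Z'$ are finitely generated projective right $\cM$-modules with $\dim Z \le \dim Z'$, then $Z$ is isomorphic to a direct summand of $Z'$. In particular, $Z$ is determined by its dimension.
\end{theorem}

\begin{lemma}
\label{continuity}
Let $\mathcal{Z}$ be a downward directed family of finitely generated submodules of $\cM^m$. Then its intersection is finitely generated, of dimension $c=\inf_{Z \in \mathcal{Z}} \dim Z$.
\end{lemma}

\begin{proof}
Choose $Z_1 \supset Z_2 \supset \cdots$ in $\mathcal{Z}$ with $\dim Z_n \to c$. Splitting the inclusions, we get idempotent matrices $e_n$ with image $Z_n$ and $e_ne_{n+1}=e_{n+1}e_n=e_{n+1}$. They form a Cauchy sequence. The limit $e$ is an idempotent of rank $c$, whose image is $Z_\infty=\bigcap Z_n$. For $Z \in \mathcal{Z}$, directedness gives $\dim(Z \cap Z_n) \ge c$, so
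$$
\dim(Z \cap Z_\infty) \ge 2c-\dim Z_n.
$$
The right side tends to $c$. Hence $Z_\infty \subset Z$.
\end{proof}

For the rest of this section, $k$ is perfect of characteristic $p>0$, and $V$ is $k$ or the ring of Witt vectors of $k$. If $V=k$, put $\cW(k)=\cM(k)$. In mixed characteristic, put
$$
E_t=\bigcup_n \Mat_{p^n}(V/p^t).
$$
For $a \in E_t$, let $|a|$ be the number of nonzero elementary divisors of $a$ divided by its size. This number of elementary divisors is the minimal number of generators of the image of $a$. Therefore $|a+b| \le |a|+|b|$ and $|ab| \le \min\{|a|,|b|\}$. Let $\cW_t$ be the completion of $E_t$ for this norm, and define
$$
\cW(k)=\varprojlim_t \cW_t .
$$

\begin{lemma}
\label{Witt}
$\cW(k)$ is a continuous coefficient ring over $V$ with residue ring $\cM(k)$. In mixed characteristic, $\cW(k)/p^t=\cW_t$.
\end{lemma}

\begin{proof}
Only mixed characteristic needs proof. In the exact sequence
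$$
0 \to E_s \xrightarrow{\,p^t\,} E_{s+t} \to E_t \to 0,
$$
the first map is an isometry and the second does not increase norms. By the Smith normal form, each element of $E_t$ has a lift of the same norm. So the sequence remains exact after completion. In particular the maps $\cW_{s+1} \to \cW_s$ are surjective. Taking the limit over $s$ gives an exact sequence $0 \to \cW(k) \xrightarrow{p^t} \cW(k) \to \cW_t \to 0$. Finally, $\cW_1=\cM(k)$.
\end{proof}

Write $\cM=\cM(k)$ and $\Lambda=\cW(k)[[X]]$. We now map the tower used in \cite{Shim} to $\Lambda$. Let
$$
A_n=A[x_1^{1/p^n},\ldots,x_d^{1/p^n}],\qquad A_\infty=\bigcup_n A_n,\qquad q_n=p^{nd}.
$$
Choose an $A_n$-basis of $A_{n+1}$ for each $n$. Products of these give an $A$-basis of each $A_n$. The regular representations
$$
A_n \to \End_A(A_n)=\Mat_{q_n}(V)[[X]]
$$
are then compatible with the block diagonal maps. They define an $A$-algebra map
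\begin{equation}
\label{regularrep}
A_\infty \longrightarrow \Lambda.
\end{equation}
Put $O_n=A_n/\fm A_n$ and $O=A_\infty/\fm A_\infty=\bigcup O_n$. Each $O_n$ is a truncated polynomial algebra of dimension $q_n$ over $k$, so it is self-injective. Modulo $\fm$, the map (\ref{regularrep}) becomes $O \subset E \subset \cM$, where $E=\bigcup \End_k(O_n)$.

We recall Faltings' \textit{normalized length} $\lambda$ for $O$-modules (see \cite{CLMST}; Section 2.2). It is additive in short exact sequences and is computed as follows.
\begin{enumerate}
\item[$\bullet$]
If $P=N \otimes_{O_n} O$ with $N$ finite over $O_n$, then $\lambda(P)=\dim_k N/q_n$.
\item[$\bullet$]
If $P=O^b/K$, then $\lambda(P)$ is the infimum of $\lambda(O^b/K')$ over the finitely generated $K' \subset K$.
\item[$\bullet$]
In general, $\lambda(P)$ is the supremum of the lengths of the finitely generated submodules of $P$.
\end{enumerate}

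Let $O$ act on $\cM$ from the left. For an $O$-module $P$ we get a right $\cM$-module
$$
P^\dagger=\Hom_O(P,\cM).
$$

\begin{proposition}
\label{duality}
The functor $P \mapsto P^\dagger$ is exact. If $\lambda(P)<\infty$, then $P^\dagger$ is finitely generated projective and $\dim P^\dagger=\lambda(P)$.
\end{proposition}

\begin{proof}
As a right $O_n$-module, $\End_k(O_n)$ is a direct sum of copies of $\Hom_k(O_n,k) \cong O_n$. Passing to the union, $E$ is a flat right $O$-module. Since $E$ is von Neumann regular, $\cM$ is flat over $E$, and hence over $O$. Now $P^\dagger=\Hom_{\cM}(\cM \otimes_O P,\cM)$, and $\cM$ is left self-injective. This proves exactness. We prove the second assertion in three steps.

First let $P=N \otimes_{O_n} O$ be finitely presented. A presentation of $N$ with $b$ generators gives a matrix $\Phi$ over $O_n$ whose kernel on $\cM^b$ is $P^\dagger$, and whose kernel on $O_n^b$ is $\Hom_{O_n}(N,O_n)$. Thus $P^\dagger$ is finitely generated projective, and
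$$
\dim P^\dagger=b-\rk(\Phi)=\frac{\dim_k \Hom_{O_n}(N,O_n)}{q_n}=\frac{\dim_k N}{q_n}=\lambda(P).
$$

Next let $P=O^b/K$. Then $P^\dagger$ is the intersection in $\cM^b$ of the modules $(O^b/K')^\dagger$ for finitely generated $K' \subset K$. Lemma \ref{continuity} gives the assertion. It follows that $P^\dagger=0$ for every $P$ with $\lambda(P)=0$, because a map $P \to \cM$ then vanishes on each cyclic submodule.

Finally let $\lambda(P)<\infty$. Choose finitely generated submodules $0=P_0 \subset P_1 \subset \cdots$ with $\lambda(P_n) \to \lambda(P)$. The quotient $P/\bigcup P_n$ has length zero, so $P^\dagger=\varprojlim P_n^\dagger$. The transition maps are surjections of projective modules and therefore split. Hence
$$
P^\dagger \cong \prod_{n \ge 1} Z_n,\qquad Z_n=(P_n/P_{n-1})^\dagger,\qquad \sum_n \dim Z_n=\lambda(P).
$$
Take an integer $m>\lambda(P)$. By Theorem \ref{vonNeumann}, we can choose orthogonal idempotents $e_n \in \Mat_m(\cM)$ one after another with $e_n\cM^m \cong Z_n$. The series $\sum e_n$ converges to an idempotent $e$ of rank $\lambda(P)$. If $v_n \in e_n\cM^m$, then $\rk(v_n) \le \rk(e_n)$, so $\sum v_n$ converges as well. Thus
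$$
e\cM^m \longrightarrow \prod_n e_n\cM^m,\qquad v \longmapsto (e_nv)_n
$$
is an isomorphism, with inverse given by summation. We conclude that $P^\dagger \cong e\cM^m$.
\end{proof}

\begin{proposition}
\label{free}
Let $B$ be an $A_\infty$-module such that $\lambda(B/\fm B)$ is an integer $r$, and $\lambda(\Tor_i^A(B,k))=0$ for all $i>0$. Then
$$
M=\Hom_{A_\infty}(B,\Lambda)
$$
is a free right $\Lambda$-module of rank $r$.
\end{proposition}

\begin{proof}
For an $A$-module $N$ of finite length, put $T^i(N)=\Ext^i_{A_\infty}(B,N \otimes_A \Lambda)$. By Proposition \ref{duality}, $\cM$ is an injective $O$-module. Since $A_\infty$ is flat over $A$, we get
$$
T^i(k)=\Tor_i^{A_\infty}(B,O)^\dagger=\Tor_i^A(B,k)^\dagger .
$$
This vanishes for $i>0$. For $i=0$ it is isomorphic to $\cM^r$, by Proposition \ref{duality} and Theorem \ref{vonNeumann}. Induction on length shows that $T^i(N)=0$ for all $N$ and all $i>0$. So $T^0$ is exact.

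Since $\Lambda$ is complete, $M=\varprojlim T^0(A/\fm^t)$, and the transition maps are surjective. Choose $\varphi_1,\ldots,\varphi_r \in M$ lifting a basis of $T^0(k)$. They define a natural transformation
$$
N \otimes_A \Lambda^r \longrightarrow T^0(N),\qquad
\nu \otimes (a_j) \longmapsto \Big(b \mapsto \nu \otimes \sum_j \varphi_j(b)a_j\Big).
$$
Both functors are exact, and the map is bijective for $N=k$. So it is bijective for every $N$ of finite length. Taking $N=A/\fm^t$ and passing to the limit gives $\Lambda^r \cong M$.
\end{proof}

\section{Almost purity and small Cohen-Macaulay modules}

The next theorem supplies modules to which Proposition \ref{free} applies. It is known, and we include the short argument in characteristic $p$.

\begin{theorem}
\label{almostpure}
Let $k$ be perfect of characteristic $p>0$. Let $A \subset S$ be a module-finite extension of rank $r$, where $S$ is a domain with residue field $k$. Then there is an $S \otimes_A A_\infty$-module $B$ such that
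$$
\lambda(B/\fm B)=r \quad\mbox{and}\quad \lambda(\Tor_i^A(B,k))=0 \mbox{ for all } i>0.
$$
\end{theorem}

\begin{proof}
In mixed characteristic, let $B$ be the perfectoidization of $S \otimes_A \widehat{A}_\infty$, where the hat denotes $p$-adic completion. Choose $0 \ne g \in A$ such that $A[1/g] \to S[1/g]$ is \'etale. By the almost purity theorem (\cite{BS}; Theorem 10.9), the Koszul homology $H_i(x_1,\ldots,x_d;B)=\Tor_i^A(B,k)$ is $g$-almost zero for $i>0$ (\cite{CLMST}; Corollary 4.0.4). Hence it has normalized length zero (\cite{CLMST}; Proposition 4.0.10). The length $\lambda(B/\fm B)$ equals the multiplicity of the parameter ideal $\fm S$ (\cite{CLMST}; Corollary 4.0.18), which is $r$.

In characteristic $p$, let $B_0$ be the perfect closure of $S$. The extension $\Frac(B_0)/\Frac(A_\infty)$ is finite and separable, and its degree $s$ divides $r$. Let $F \subset B_0$ be the $A_\infty$-span of a basis of this extension, and let $c$ be the discriminant of the basis. Since $A_\infty$ is normal, $cB_0 \subset F$. Applying the inverse of Frobenius $n$ times, we get free $A_\infty$-modules $F_n$ of rank $s$ with
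$$
c_nB_0 \subset F_n \subset B_0,\qquad c_n=c^{1/p^n}.
$$
If $c \in A_m$, then $A_m/cA_m$ has dimension less than $d$, so
$$
\delta_n:=\lambda(O/c_nO)=\frac{\ell\big(A_m/(c,x_1^{p^n},\ldots,x_d^{p^n})\big)}{q_{m+n}} \longrightarrow 0 .
$$
Multiplication by $c_n$ on $B_0$ factors through $F_n$, which is flat over $A$. So $\Tor_i^A(B_0,k)$ is killed by every $c_n$ for $i>0$, and has length zero.

If $P \subset B_0/\fm B_0$ has $b$ generators, then $c_nP$ lies in the image of $F_n/\fm F_n$, and $\lambda(P) \le s+b\delta_n$. Conversely, multiplication by $c_n$ on $F_n/\fm F_n$ factors through $B_0/\fm B_0$, so $\lambda(B_0/\fm B_0) \ge s(1-\delta_n)$. Hence $\lambda(B_0/\fm B_0)=s$, and we take $B=B_0^{\oplus r/s}$.
\end{proof}

We can now prove the main theorem in residue characteristic $p$.

\begin{theorem}
\label{residuep}
Suppose that $k$ has characteristic $p>0$, and let $A \subset S$ be module-finite. Then there is an $A$-algebra map $S \to \Mat_r(\cW(\overline{k})[[X]])$ for some $r \ge 1$. Under the hypotheses of Theorem \ref{almostpure}, there is an $A$-algebra map $S \to \Mat_r(\cW(k)[[X]])$ with $r=\operatorname{rank}_A S$.
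\end{theorem}

\begin{proof}
We start with the second assertion. Take $B$ as in Theorem \ref{almostpure}. By Proposition \ref{free}, $M=\Hom_{A_\infty}(B,\Lambda)$ is free of rank $r$ over $\Lambda$. The action of $S$ on $B$ induces an action on $M$ that commutes with the right action of $\Lambda$. Because (\ref{regularrep}) is a map of $A$-algebras, the two resulting actions of $A$ agree. This is an $A$-algebra map $S \to \End_\Lambda(M)=\Mat_r(\Lambda)$.

In general, let $V'$ be $\overline{k}$ or its ring of Witt vectors, according to the characteristic of $V$. Choose a local map $V \to V'$ lifting $k \subset \overline{k}$. The ring $A'=V'[[X]]$ is flat over $A$, so $A' \subset S \otimes_A A'$ is a module-finite extension. Let $S'$ be the quotient by a prime lying over the zero ideal of $A'$. It is a complete local domain with residue field $\overline{k}$. Apply the second assertion to $A' \subset S'$ and compose with $S \to S'$.
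\end{proof}

\begin{theorem}
\label{general}
For every module-finite extension $A \subset S$, there are a continuous coefficient ring $\cW$ over $V$ and an $A$-algebra map $S \to \Mat_r(\cW[[X]])$ with $r \ge 1$.
\end{theorem}

\begin{proof}
By Theorem \ref{residuep}, we may assume that $V=k$ is a field of characteristic zero. We may also assume that $S$ is a domain. Write
$$
S=A[y_1,\ldots,y_h]/(f_1,\ldots,f_l),
$$
where the $f_i$ include a monic polynomial in each single variable $y_j$. In a basis of $\Frac(S)$ over $\Frac(A)$, multiplication by $y_j$ is $Z_j/c$, for matrices $Z_j$ over $A$ and some $0 \ne c \in A$. If $e$ bounds the degrees of the $f_i$, then
\begin{equation}
\label{system}
Z_jZ_{j'}=Z_{j'}Z_j,\qquad c^ef_i(Z_1/c,\ldots,Z_h/c)=0.
\end{equation}
Regard (\ref{system}) as a system of polynomial equations. The unknowns are $c$, the entries of the $Z_j$, and the coefficients of the $f_i$ other than the leading coefficients of the monic ones.

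Let $\alpha=(t,\Sigma)$, where $c \notin \fm^t$ and $\Sigma$ is a finite subset of $k$. By Artin approximation (\cite{Ar}; Theorem 1.10), the system has a solution $c_\alpha,Z_{j,\alpha},f_{i,\alpha}$ in the henselization of $k[X]_{(X)}$ that agrees with the given one modulo $\fm^t$. This solution lies in an \'etale $k[X]$-algebra with a rational point over the origin. The algebra, the point and the solution descend to a finitely generated subring $D_\alpha \subset k$. Completing along the point, we see that the solution lies in $D_\alpha[[X]]$. Enlarge $D_\alpha$ so that it contains $\Sigma$ and the inverse of a nonzero coefficient of $c_\alpha$.

Let $\kappa$ be the quotient of $D_\alpha$ by a maximal ideal; it is a finite field. The image of $c_\alpha$ in $\kappa[[X]]$ is nonzero. So the finite $\kappa[[X]]$-algebra defined by the images of the $f_{i,\alpha}$ acts on a nonzero vector space over $\Frac(\kappa[[X]])$, and it is an extension of $\kappa[[X]]$. Apply Theorem \ref{residuep} to it. We obtain a rank ring $U_\alpha$ that is a $D_\alpha$-algebra, namely a matrix ring over $\cM(\overline{\kappa})$, and commuting elements $Y_{j,\alpha} \in U_\alpha[[X]]$ on which all the $f_{i,\alpha}$ vanish.

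The indices $\alpha$ form a directed set. Choose an ultrafilter containing all its final segments, and let $\cW$ be the rank ultraproduct of the $U_\alpha$. Each element of $k$ lies in $D_\alpha$ for all large $\alpha$, so $\cW$ is a $k$-algebra. Taking classes coefficient by coefficient, the $Y_{j,\alpha}$ define commuting elements $Y_j \in \cW[[X]]$. The coefficient of a monomial $X^u$ in $f_i(Y_1,\ldots,Y_h)$ depends on $f_i$ only modulo $\fm^{|u|+1}$, where it agrees with $f_{i,\alpha}$ for all large $\alpha$. Hence $f_i(Y_1,\ldots,Y_h)=0$. Thus $y_j \mapsto Y_j$ defines an $A$-algebra map $S \to \cW[[X]]$.
\end{proof}

To return to modules of finite length, we fix some notation. Let $t \ge 1$ and $C=A/\fm^t$, and choose generators $s_1=1,s_2,\ldots,s_h$ of the $C$-module $S/\fm^tS$. As an associative $C$-algebra, $S/\fm^tS$ is presented on these generators by a finite set $\mathcal{R}_t$ of relations. It consists of $s_1-1$, generators for the linear relations among the $s_i$, and a multiplication table $s_is_j-\sum_l c_{ijl}s_l$.

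\begin{lemma}
\label{approximate}
Suppose that for every $\delta>0$ there are $q \ge 1$ and $a_1,\ldots,a_h \in \Mat_q(C)$ with the following property: each element of $\mathcal{R}_t$, evaluated at the $a_i$, has image generated by at most $\delta q$ elements. Then for every $\varepsilon>0$ there is a nonzero finite $S/\fm^tS$-module $N$ with
\begin{equation}
\label{nearlyfree}
\ell_A(N) \ge (1-\varepsilon)\,\ell_A(C)\,\ell_A(N/\fm N).
\end{equation}
\end{lemma}

\begin{proof}
Let $L \subset C^q$ be the sum of these images, and put $L'=L+\sum_i a_iL$. The multiplication table shows that $a_ia_jL \subset L'$, so $L'$ is stable under the $a_i$. All relations hold on $N=C^q/L'$, which is therefore an $S/\fm^tS$-module. We have $\ell_A(N/\fm N) \le q$ and
$$
\ell_A(N) \ge \big(1-(h+1)|\mathcal{R}_t|\,\delta\big)\,q\,\ell_A(C).
$$
It remains to take $\delta$ small.
\end{proof}

\begin{corollary}
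\label{finiteorder}
Under the hypotheses of Theorem \ref{almostpure}, for all $t \ge 1$ and $\varepsilon>0$ there is a nonzero finite $S/\fm^tS$-module satisfying $(\ref{nearlyfree})$.
\end{corollary}

\begin{proof}
Take the map $S \to \Mat_r(\cW(k)[[X]])$ of Theorem \ref{residuep}. Modulo $\fm^t$, the image of $s_i$ is $\sum_{|u|<t} a_{i,u}X^u$ with $a_{i,u} \in \Mat_r(\cW(k)/p^t)$. Approximate these finitely many coefficients in norm by matrices over $V/p^t$ of a common size $q$. This defines $a_i \in \Mat_q(C)$.

The coefficient of $X^u$ in a relation is a polynomial in the $a_{i,v}$ that vanishes modulo $p^{t-|u|}$. Addition and multiplication are continuous. So, given $\delta'>0$, close enough approximations make this coefficient a matrix with at most $\delta' q$ nonzero elementary divisors modulo $p^{t-|u|}$. Its product with $X^u$ then has image in $C^q$ generated by at most $\delta' q$ elements. Summing over $u$ verifies the hypothesis of Lemma \ref{approximate}.
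\end{proof}

In equal characteristic zero the opposite can happen. We need the following result.

\begin{theorem}[\cite{AC2}; Theorem D]
\label{AC}
Let $Y$ be a smooth connected complex projective surface with an ample globally generated divisor $H$ such that $H^2<K_Y^2-8\chi(\mathcal{O}_Y)$. Let $S$ be the completed section ring of $H$, and let $A=\mathbf{C}[[X]] \subset S$ be given by three sections of $H$ with no common zero. Then there are $t \ge 1$ and $\theta>0$ such that every finite $S$-module $N$ satisfies
$$
\ell_A(N/\fm^tN) \le (1-\theta)\,\ell_A(A/\fm^t)\,\ell_A(N/\fm N).
$$
\end{theorem}

Such pairs $(Y,H)$ exist; see (\cite{AC2}; Section 8).

\begin{corollary}
\label{sharp}
Let $A \subset S$ be as in Theorem \ref{AC}.
\begin{enumerate}
\item[$\mathrm{(i)}$]
There is no $A$-algebra map $S \to \Mat_r(\cM(\mathbf{C})[[X]])$ with $r \ge 1$.
\item[$\mathrm{(ii)}$]
There is a finitely presented $\mathbf{C}$-algebra that has a $\mathbf{C}$-algebra map to a rank ring, but none to a rank ultraproduct of complex matrix algebras.
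\end{enumerate}
\end{corollary}

\begin{proof}
Take $t$ as in Theorem \ref{AC}. Let $T$ be the associative $\mathbf{C}$-algebra on generators $a_{i,u}$, for $1 \le i \le h$ and $|u|<t$, subject to the condition that the elements $\sum_u a_{i,u}X^u$ satisfy $\mathcal{R}_t$ modulo $(X)^t$. It is finitely presented. For a $\mathbf{C}$-algebra $U$, maps $T \to U$ correspond to $A$-algebra maps $S \to U[X]/(X)^t$. By Theorem \ref{general}, $T$ maps to a rank ring.

Suppose that $T$ maps to a rank ultraproduct of algebras $\Mat_{q}(\mathbf{C})$. Representatives of the images of the generators give complex matrices that satisfy the relations of $T$ up to errors of arbitrarily small normalized rank. So the hypothesis of Lemma \ref{approximate} holds, and (\ref{nearlyfree}) with $\varepsilon<\theta$ contradicts Theorem \ref{AC}. This proves (ii).

Each element of $\Mat_r(\cM(\mathbf{C}))$ is the limit of a sequence of matrices $b_n \in \Mat_{r2^n}(\mathbf{C})$. Sending it to the class of $(b_n)$ defines a $\mathbf{C}$-algebra map to the rank ultraproduct for any nonprincipal ultrafilter. Hence $T$ does not map to $\Mat_r(\cM(\mathbf{C}))$, which proves (i).
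\end{proof}

We close with the question that our method leaves open. Can the residue ring of $\cW$ in the main theorem always be taken to be a division ring? A positive answer would give every complete local domain a maximal Cohen-Macaulay module that is finite over a Noetherian ring of operators.

\begin{thebibliography}{99}

\bibitem{An}
Y. Andr\'e, \emph{La conjecture du facteur direct}, Publ. Math. IH\'ES \textbf{127} (2018), 71--93.

\bibitem{Ang}
C. Anghel, \emph{The recent counterexamples to the Eisenbud-Schreyer-Weyman Ulrich problem (2003) and to Hochster's small Cohen-Macaulay conjecture (1973): a survey, with a generalization to arbitrary dimension}, arXiv:2610.30027.

\bibitem{AC1}
C. Anghel and F. Chindea, \emph{Geometric obstructions to lim Cohen-Macaulay sequences}, arXiv:2611.41725.

\bibitem{AC2}
C. Anghel and F. Chindea, \emph{Nonexistence of weakly lim Cohen-Macaulay sequences}, arXiv:2612.22899.

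\bibitem{Ar}
M. Artin, \emph{Algebraic approximation of structures over complete local rings}, Publ. Math. IH\'ES \textbf{36} (1969), 23--58.

\bibitem{AP}
G. Arzhantseva and L. P\u{a}unescu, \emph{Linear sofic groups and algebras}, Trans. Amer. Math. Soc. \textbf{369} (2017), 2285--2310.

\bibitem{Bha}
B. Bhatt, \emph{Cohen-Macaulayness of absolute integral closures}, arXiv:2008.08070.

\bibitem{BHM}
B. Bhatt, M. Hochster and L. Ma, \emph{Lim Cohen-Macaulay sequences of modules}, preprint.

\bibitem{BS}
B. Bhatt and P. Scholze, \emph{Prisms and prismatic cohomology}, Ann. of Math. \textbf{196} (2022), 1135--1275.

\bibitem{BH}
W. Bruns and J. Herzog, \emph{Cohen-Macaulay rings}, revised edition, Cambridge University Press (1998).

\bibitem{CLMST}
H. Cai, S. Lee, L. Ma, K. Schwede and K. Tucker, \emph{Perfectoid signature, perfectoid Hilbert-Kunz multiplicity, and an application to local fundamental groups}, arXiv:2209.04046. (Numbering as cited in \cite{Ma}.)

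\bibitem{Chen}
L. Chen, \emph{A local cohomology obstruction to small Cohen-Macaulay modules}, arXiv:2609.24142.

\bibitem{Go}
K. R. Goodearl, \emph{Von Neumann regular rings}, second edition, Krieger (1991).

\bibitem{Ho}
M. Hochster, \emph{Cohen-Macaulay modules}, Conference on Commutative Algebra, LNM \textbf{311}, Springer-Verlag (1973), 120--152.

\bibitem{Lu}
W. L\"uck, \emph{$L^2$-invariants: theory and applications to geometry and $K$-theory}, Springer-Verlag (2002).

\bibitem{Ma}
L. Ma, \emph{A short proof of Serre positivity}, arXiv:2611.31796.

\bibitem{vN}
J. von Neumann, \emph{Examples of continuous geometries}, Proc. Nat. Acad. Sci. USA \textbf{22} (1936), 101--108.

\bibitem{OAI1}
OpenAI, \emph{A complete local domain without a small Cohen-Macaulay module}, preprint (2026), github.com/openai/math.

\bibitem{OAI2}
OpenAI, \emph{Positivity of Serre's intersection multiplicity}, preprint (2026), github.com/openai/math.

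\bibitem{Shim}
K. Shimomoto, \emph{An application of the almost purity theorem to the homological conjectures}, J. Pure Appl. Algebra \textbf{220} (2016), 621--632.

\end{thebibliography}
\end{document}
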